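\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of full replica symmetry breaking]{A Short Proof of Full Replica Symmetry Breaking for the Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, below the critical temperature, the Parisi measure of the Sherrington-Kirkpatrick model has support $[0,\upsilon_\beta]$ for some $\upsilon_\beta>0$. This was shown by Zhou near the critical temperature, and then by Lopatto at all lower temperatures. Our proof also covers the whole low temperature phase. In place of estimates on high derivatives of the solution of the Parisi PDE, it uses positive definite functions and the binomial series.
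\end{abstract}

\maketitle

\section{Introduction and main results}

Parisi's solution \cite{Parisi} of the Sherrington-Kirkpatrick (SK) model describes the system by a probability measure on $[0,1]$, now called the Parisi measure. One of its central predictions is that at low temperature the support of this measure is a whole interval. Zhou \cite{Zhou} gave the first proof, for temperatures just below the critical one, and Lopatto \cite{Lop} removed this restriction.

Both proofs depend on delicate inequalities. The aim of this paper is to derive the result from one structural property of the Parisi PDE, which can be read off from the signs of the binomial coefficients.

\subsection{Background: The SK model and Parisi measures}
For $\beta>0$, the Hamiltonian of the SK model without external field is
\[
H_N(\sigma)=\frac{\beta}{\sqrt N}\sum_{i,j=1}^N g_{ij}\sigma_i\sigma_j,\qquad \sigma\in\{-1,+1\}^N,
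\]
with independent standard Gaussian $g_{ij}$. It corresponds to the covariance function $\xi(x)=\beta^2x^2$, and the critical value of $\beta$ is $1/\sqrt2$. Throughout, we write
\[
\kappa:=\xi''=2\beta^2 .
\]
Let $M[0,1]$ be the set of probability measures on $[0,1]$. Given $\mu\in M[0,1]$, put $\alpha_\mu(u)=\mu([0,u])$ and let $\Phi_\mu$ solve the Parisi PDE
\[
\partial_u\Phi_\mu=-\frac\kappa2\Big[\partial_x^2\Phi_\mu+\alpha_\mu(u)(\partial_x\Phi_\mu)^2\Big],\qquad \Phi_\mu(x,1)=\log\cosh x,
\]
on $\R\times[0,1]$. The Parisi formula \cite{Guerra,Tal} is the almost sure identity
\[
\lim_{N\to\infty}\frac1N\log\sum_\sigma e^{H_N(\sigma)}
=\min_{\mu\in M[0,1]}\Big\{\log2+\Phi_\mu(0,0)-\frac\kappa2\int_0^1u\,\alpha_\mu(u)\,du\Big\}.
\]
The minimizer is unique \cite{ACunique}. It is the Parisi measure $\mu_\beta$.

\subsection{Main results}
Full replica symmetry breaking (FRSB) means that $\supp\mu_\beta$ contains an interval. We prove it in the following form.

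\begin{theorem}\label{main}
For every $\beta>\frac1{\sqrt2}$ there is $\upsilon_\beta\in(0,1)$ such that $\supp\mu_\beta=[0,\upsilon_\beta]$. Moreover,
\begin{equation}\label{size}
1-\frac1{\sqrt2\,\beta}\le\upsilon_\beta\le4\beta^2-2 .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{Zhou}, as explained in \S\ref{discussion}. Together with the regularity results of Auffinger and Chen \cite{AC}, the proof also gives the form of the measure.

\begin{corollary}\label{cor}
For every $\beta>\frac1{\sqrt2}$, the restriction of $\mu_\beta$ to $[0,\upsilon_\beta)$ has full support and a smooth density, and $\mu_\beta(\{\upsilon_\beta\})\ge\frac14$.
\end{corollary}

\subsection{Earlier related works}
The Parisi measure is $\delta_0$ at high temperature \cite{ALR}, and it is not a point mass for $\beta>1/\sqrt2$ \cite{Ton}. Auffinger and Chen \cite{AC} showed that its support always contains the origin. They also studied a function $\Gamma_\mu$, recalled in \S\ref{properties}, such that $\Gamma_{\mu_\beta}(u)=u$ and $\Gamma_{\mu_\beta}'(u)\le1$ on $\supp\mu_\beta$. Thus the mean of $\Gamma'_{\mu_\beta}$ over a gap of the support would be $1$, while its two endpoint values would be at most $1$.

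Zhou \cite{Zhou} showed that this cannot happen near the critical temperature. That proof perturbs around $\delta_0$. It treats short gaps, long gaps and support points far from the origin separately, and the long gaps require sharp inequalities for hyperbolic functions and Sturm's theorem. Pei \cite[Appendix F]{Pei} gives a variant of the comparison, based on a pointwise bound and on confinement of the support near the origin.

Lopatto \cite{Lop} proved interval support for all $\beta>1/\sqrt2$, with a lower bound $\sqrt2-1$ for the atom that is better than ours. He shows that on a gap $\Gamma_\mu'''>0$ wherever $\Gamma_\mu''=0$. His proof combines a covariance identity with five shape inequalities. These rest on the maximum principle, and they involve up to five derivatives of $\Phi_\mu$ and three derivatives of a diffusion density. The approach has been extended to zero temperature \cite{HBChen} and to positive external field \cite{LopField}. The statement closest to our Theorem \ref{convex} is in \cite{OAI}, where strict convexity of $\Gamma_\mu'$ on gaps is proved at zero temperature, from shape inequalities and an explicit rational identity.

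The support statement in Theorem \ref{main} is therefore known, and we take from \cite{Zhou,Lop,OAI} its reduction to the shape of $\Gamma_\mu'$ on a gap. Our contribution is the proof of convexity through Theorem \ref{structure}, which to our knowledge is new. It needs no perturbation, no division into cases and no maximum principle, and it computes no third or higher $x$-derivative of $\Phi_\mu$.

\subsection{More discussion about the size of the support}\label{discussion}
Theorem 1 of \cite{Zhou} provides one constant $\eta>0$ such that $\supp\mu_\beta=[0,\upsilon_\beta]$ and $0<\upsilon_\beta<\eta$ whenever $0<\beta-1/\sqrt2\le\eta$. Theorem \ref{main} gives exactly this with $\eta=1$. The upper bound in \eqref{size} also gives the conclusion of \cite{Zhou} that the interval is short near the critical temperature.

A small $\eta$ cannot play both roles in that statement. Indeed, at $\beta=1/\sqrt2+\eta$ the lower bound in \eqref{size} reads $\upsilon_\beta\ge\eta/\beta$, which is at least $\eta$ when $\beta\le1$.

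\subsection{Proof ideas}
For finitely supported $\mu$, the function $\exp(\alpha_\mu(u)\Phi_\mu(x,u))$ is built from $\cosh x$ by two operations: Gaussian convolution, and raising to a power $a\in(0,1)$. The key observation is that both preserve the form
\[
\psi=c-h,\qquad c=A\cosh(mx),\qquad h\text{ positive definite}.
\]
For powers, the main reason is that every term of the binomial expansion of $c^a-(c-h)^a$ is positive definite.

On a gap, $\psi$ and $c$ solve the backward heat equation, and $\Gamma_\mu'$ is a positive multiple of the second derivative in $u$ of an average of $\psi\log\psi$. The same binomial expansion shows that the average of $c^a-\psi^a$ is a positive mixture of exponentials in $u$, so its fourth derivative is nonnegative. Letting $a\uparrow1$ compares $\psi\log\psi$ with the explicit function $c\log c$, and gives $\Gamma_\mu'''>0$.

\section{Proof of Theorem \ref{main}}

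\subsection{Properties of Parisi measures}\label{properties}
Let $M(u)=B(\kappa u)$, where $B$ is a standard Brownian motion. For $\mu\in M[0,1]$, set
\begin{align*}
W_\mu(u)&=\int_{[0,u]}\big(\Phi_\mu(M(u),u)-\Phi_\mu(M(s),s)\big)\,\mu(ds),\\
\Gamma_\mu(u)&=\E\big[\partial_x\Phi_\mu(M(u),u)^2\,e^{W_\mu(u)}\big].
\end{align*}
The following standard facts are the only results on spin glasses that we use for Theorem \ref{main}.

\begin{theorem}[{\cite[Propositions 1--3, Theorems 1 and 5]{AC}}]\label{known}
Let $\mu\in M[0,1]$.
\begin{enumerate}
\item $\Phi_\mu$ is continuous, it is even and smooth in $x$, and $\partial_x^2\Phi_\mu>0$. If $\mu_n\to\mu$ weakly, then $\Phi_{\mu_n}\to\Phi_\mu$ uniformly on $\R\times[0,1]$.
\item $\E e^{W_\mu(u)}=1$, and $\Gamma_\mu\in C^1[0,1]$ with
$\Gamma_\mu'(u)=\kappa\,\E\big[\partial_x^2\Phi_\mu(M(u),u)^2\,e^{W_\mu(u)}\big]$.
\item If $\mu=\mu_\beta$, then $0\in\supp\mu$, and every $u\in\supp\mu$ satisfies $\Gamma_\mu(u)=u$ and $\Gamma_\mu'(u)\le1$.
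\end{enumerate}
\end{theorem}

Let $g$ be a standard Gaussian variable. If $\alpha_\mu=m>0$ on $[q,q')$, the Cole-Hopf formula gives
\begin{equation}\label{CH}
\exp\big(m\Phi_\mu(x,u)\big)=\E\exp\Big(m\Phi_\mu\big(x+g\sqrt{\kappa(q'-u)},\,q'\big)\Big),\qquad q\le u\le q'.
\end{equation}
For finitely supported $\mu$, this recursion defines $\Phi_\mu$, with a plain Gaussian average of $\Phi_\mu$ when $m=0$. Since $m\le1$, induction and Jensen's inequality give
\begin{equation}\label{bound}
0\le\Phi_\mu(x,u)\le\log\cosh x+\tfrac\kappa2(1-u).
\end{equation}
Both formulas extend to every $\mu$ by Theorem \ref{known}(1). For \eqref{CH}, one discretizes $\mu$ separately on $[0,q]$ and on $[q',1]$.

We call $h:\R\to\R$ \emph{positive definite} if $h(x)=\int\cos(\theta x)\,\nu(d\theta)$ for a finite measure $\nu\ge0$. Sums and products of such functions are positive definite. By Bochner's theorem, so is any continuous pointwise limit of them. For $m>0$, let $\cC_m$ be the set of strictly positive functions of the form
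\[
\psi(x)=A\cosh(mx)-h(x),\qquad A>0,\quad h\text{ positive definite}.
\]
The next two theorems are proved in \S\ref{proofs}. The first is the structural property behind the second.

\begin{theorem}\label{structure}
Let $\mu\in M[0,1]$ and $u\in[0,1]$. If $0<m\le\alpha_\mu(u)$, then $e^{m\Phi_\mu(\cdot,u)}\in\cC_m$.
\end{theorem}

\begin{theorem}\label{convex}
Let $\mu\in M[0,1]$ and $0\le q<q'\le1$, and suppose that $\alpha_\mu=m>0$ on $[q,q')$. Then $\Gamma_\mu$ is smooth and $\Gamma_\mu'''>0$ on $(q,q')$. If $m=1$, then also $\Gamma_\mu''\le-\frac\kappa2\Gamma_\mu'$ there.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Let $\mu=\mu_\beta$, drop the subscript $\mu$, and put $\upsilon=\max\supp\mu$.

Suppose that $\supp\mu\ne[0,\upsilon]$. The support is closed and contains $0$, so it contains two points $q<q'$ with $\mu((q,q'))=0$, and $\alpha=\mu([0,q'))>0$ on $[q,q')$. By Theorem \ref{convex}, $\Gamma'$ is strictly convex on $[q,q']$. It is at most $1$ at both endpoints, hence less than $1$ in between. This contradicts $\Gamma(q')-\Gamma(q)=q'-q$. Thus $\supp\mu=[0,\upsilon]$.

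It remains to locate $\upsilon$. Since $\alpha=1$ on $[\upsilon,1]$, we have $\Phi(x,\upsilon)=\log\cosh x+\frac\kappa2(1-\upsilon)$. Theorem \ref{known} then gives
\[
1-\upsilon=\E\big[\sech^2(M(\upsilon))\,e^{W(\upsilon)}\big],\qquad
\kappa\,\E\big[\sech^4(M(\upsilon))\,e^{W(\upsilon)}\big]\le1 .
\]
By the Cauchy-Schwarz inequality, $0<1-\upsilon\le\kappa^{-1/2}<1$. This proves that $\upsilon\in(0,1)$ and gives the lower bound in \eqref{size}.

Next, $\log\cosh x\le x^2/2$ and \eqref{bound} show that $\E\Phi(M(s),s)\le\kappa/2$ for all $s$. By Jensen's inequality,
\[
\log(1-\upsilon)\ge-\E\log\cosh M(\upsilon)+\tfrac\kappa2(1-\upsilon)-\int\E\Phi(M(s),s)\,\mu(ds)\ge-\kappa\upsilon .
\]
Hence $\upsilon+\upsilon^2/2\le\kappa\upsilon$, so $\upsilon\le2(\kappa-1)=4\beta^2-2$. \qed

\subsection{Proof of Corollary \ref{cor}}
We keep the notation above and use two more results of \cite{AC}. First, if $(a,b)\subset\supp\mu_\beta$, then $\alpha$ is infinitely differentiable on $[a,b)$ \cite[Theorem 2]{AC}. So we only need to consider the masses at $0$ and $\upsilon$. Second, by \cite[Proposition 3]{AC}, the right and left derivatives of $\Gamma'$ are
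\[
\Gamma''_+(u)=\gamma_1(u)-\mu([0,u])\gamma_2(u),\qquad
\Gamma''_-(u)=\gamma_1(u)-\mu([0,u))\gamma_2(u),
\]
where $\gamma_1(u)=\kappa^2\E[\partial_x^3\Phi(M(u),u)^2e^{W(u)}]$ and $\gamma_2(u)=2\kappa^2\E[\partial_x^2\Phi(M(u),u)^3e^{W(u)}]>0$.

By Theorems \ref{main} and \ref{known}(3), $\Gamma'=1$ on $[0,\upsilon]$, so $\Gamma''_+(0)=\Gamma''_-(\upsilon)=0$. As $\Phi$ is even, $\gamma_1(0)=0$, and therefore $\mu(\{0\})=0$. Theorem \ref{convex} on $(\upsilon,1)$ gives $\Gamma''_+(\upsilon)\le-\kappa/2$, that is, $\mu(\{\upsilon\})\gamma_2(\upsilon)\ge\kappa/2$. Finally $\partial_x^2\Phi(x,\upsilon)=\sech^2x\le1$, so $\gamma_2(\upsilon)\le2\kappa\Gamma'(\upsilon)=2\kappa$. Hence $\mu(\{\upsilon\})\ge1/4$. \qed

\subsection{Proof of Theorems \ref{structure} and \ref{convex}}\label{proofs}
We need a version of positive definiteness that keeps track of $u$. For an interval $J$, let $\cK(J)$ be the set of functions on $\R\times J$ of the form
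\begin{equation}\label{cone}
h(x,u)=\int_{\R^2}\cos(\theta x)\,e^{\lambda u}\,\nu(d\theta,d\lambda),
\end{equation}
where $\nu\ge0$ and $\int e^{\lambda u}d\nu<\infty$ for all $u\in J$. When $J$ is a single point, these are just the positive definite functions of $x$. Every $h\in\cK(J)$ satisfies $|h(x,u)|\le h(0,u)$. The cone $\cK(J)$ is closed under products, because $2\cos y\cos z=\cos(y+z)+\cos(y-z)$. It is also closed under pointwise convergent series: add the measures $\nu$, and use the convergence at $x=0$.

Part (1) of the next lemma is the classical infinite divisibility of the hyperbolic secant law.

\begin{lemma}\label{powers}
\leavevmode
\begin{enumerate}
\item For $a>0$, the function $\sech^a x$ is positive definite.
\item For $0<a<1$, the function $\cosh^a x$ belongs to $\cC_a$.
\item Let $c=Ae^{bu}\cosh(mx)$ with $A,m>0$ and $b\in\R$. If $\psi>0$ and $c-\psi\in\cK(J)$, then $1/\psi\in\cK(J)$, and $c^a-\psi^a\in\cK(J)$ for $0<a<1$.
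\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\cosh x=\prod_{n\ge1}(1+b_nx^2)$ with $b_n=4/(\pi(2n-1))^2$. If $Z$ is a Gamma variable of shape $a$, then $(1+b_nx^2)^{-a}=\E e^{-b_nZx^2}$. This is a mixture of Gaussian functions, so it is positive definite. Now take the product over $n$.

(2) By (1), we can write
\[
(\partial_x^2-a^2)\cosh^ax=a(1-a)\sech^{2-a}x=\int\cos(\theta x)\,\nu(d\theta)
\]
with $\nu\ge0$ finite. The function $k(x)=\int(a^2+\theta^2)^{-1}\cos(\theta x)\,\nu(d\theta)$ is positive definite, and $\cosh^ax+k(x)$ is an even solution of $y''=a^2y$. Hence $\cosh^ax=(1+k(0))\cosh(ax)-k(x)$.

(3) Put $h=c-\psi$. Then $|h(x,u)|\le h(0,u)<c(0,u)\le c(x,u)$, so the following series converge:
\[
\frac1\psi=\sum_{n\ge0}h^nc^{-1-n},\qquad
c^a-\psi^a=\sum_{n\ge1}(-1)^{n-1}\binom an\,h^nc^{a-n}.
\]
All their coefficients are positive, since $0<a<1$. Only negative powers of $c$ occur, and these lie in $\cK(J)$ by (1). So every term lies in $\cK(J)$, and so do the sums.
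\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\psi(x)=c(x)-\int\cos(\theta x)\,\nu(d\theta)$ belong to $\cC_m$, where $c(x)=A\cosh(mx)$. For $t\ge0$,
\begin{equation}\label{heat}
\E\psi(x+g\sqrt t)=Ae^{m^2t/2}\cosh(mx)-\int\cos(\theta x)\,e^{-\theta^2t/2}\,\nu(d\theta),
\end{equation}
so Gaussian convolution preserves $\cC_m$. For $0<a<1$, Lemma \ref{powers} shows that $c^a\in\cC_{am}$ and that $c^a-\psi^a$ is positive definite. Therefore
\begin{equation}\label{power}
\psi\in\cC_m\ \Longrightarrow\ \psi^a\in\cC_{am}.
\end{equation}

Suppose first that $\mu$ is finitely supported. The theorem holds at $u=1$ by \eqref{power}, since $\cosh\in\cC_1$. Assume that it holds at $q'$ and that $\alpha_\mu=m>0$ on $[q,q')$. As $m\le\alpha_\mu(q')$, formulas \eqref{CH} and \eqref{heat} give $e^{m\Phi_\mu(\cdot,u)}\in\cC_m$ for $u\in[q,q')$, and \eqref{power} takes care of all smaller exponents. Downward induction over the atoms proves the theorem for $\mu$.

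For general $\mu$, let $\mu_n$ be its image under $s\mapsto\lfloor ns\rfloor/n$. Then $\mu_n\to\mu$ and $\alpha_{\mu_n}\ge\alpha_\mu$. So for $0<m\le\alpha_\mu(u)$,
\[
e^{m\Phi_{\mu_n}(x,u)}=A_n\cosh(mx)-h_n(x)
\]
with $h_n$ positive definite. Letting $x\to\infty$ and using \eqref{bound} gives $A_n\le2e^{\kappa/2}$. Along a subsequence, $A_n$ converges to some $A$, and $h_n$ converges pointwise to the continuous function $A\cosh(mx)-e^{m\Phi_\mu(x,u)}$. This function is therefore positive definite, and its value at $x=0$ shows that $A>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Drop the subscript $\mu$. Let $J=(q,q')$, and let $\psi=e^{m\Phi}$ on $\R\times J$. Theorem \ref{structure} at $q'$, followed by \eqref{CH} and \eqref{heat} with $t=\kappa(q'-u)$, gives $A>0$ such that
\begin{equation}\label{decomp}
c-\psi\in\cK(J),\qquad\text{where }c(x,u)=Ae^{-\kappa m^2u/2}\cosh(mx).
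\end{equation}
By \eqref{heat}, both $\psi$ and $c$ are smooth and are annihilated by $L:=\partial_u+\frac\kappa2\partial_x^2$. They and all their derivatives are $O(e^{|x|})$, locally uniformly in $u\in J$. Also $\psi\ge1$ and $c(x,u)\ge c(0,u)\ge\psi(0,u)\ge1$. These bounds justify all differentiations under the expectation below.

Define
\[
Y=\exp\Big(-\int_{[0,q]}\Phi(M(s),s)\,\mu(ds)\Big)\in(0,1],\qquad
\av f(u)=\E\big[Yf(M(u),u)\big].
\]
For $u\in J$ we have $e^{W(u)}=Y\psi(M(u),u)$. (A corresponding factorization of densities is used in \cite{Lop}.) Since $M(u)-M(q)$ is independent of $(Y,M(q))$, we also have $\av f'=\av{Lf}$ on $J$. In particular, $\av{c-\psi}$ is constant.

\smallskip
\emph{Step 1: averages of functions in $\cK(J)$.} We claim that
\[
\rho(\theta):=\E\big[Y\cos(\theta M(q))\big]\ge0\qquad\text{for all }\theta\in\R .
\]
Put $s_j=jq/n$, $a_0=\mu(\{0\})$ and $a_j=\mu((s_{j-1},s_j])$ for $1\le j\le n$. Then $Y$ is the bounded almost sure limit of $\prod_{j=0}^ne^{-a_j\Phi(M(s_j),s_j)}$. Since $a_j\le\alpha(s_j)$, each function $e^{-a_j\Phi(\cdot,s_j)}$ is positive definite, by Theorem \ref{structure} and Lemma \ref{powers}(3). Write these functions, and $\cos(\theta\,\cdot)$, as Fourier transforms of finite nonnegative measures. The claim follows, because $\E e^{iG}>0$ for every centered Gaussian variable $G$.

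If $h\in\cK(J)$ is given by \eqref{cone}, then
\begin{equation}\label{laplace}
\av h(u)=\int\rho(\theta)\,e^{\lambda u-\kappa\theta^2(u-q)/2}\,\nu(d\theta,d\lambda).
\end{equation}
This is the two-sided Laplace transform of a nonnegative measure, and it is finite on $J$. Hence it is smooth there, and $\av h^{(4)}\ge0$.

\smallskip
\emph{Step 2: comparison of $\psi$ with $c$.} For $0<a<1$, consider
\[
\frac{\av{c^a-\psi^a}-\av{c-\psi}}{1-a}
=\Big\langle\frac{\psi-\psi^a}{1-a}\Big\rangle-\Big\langle\frac{c-c^a}{1-a}\Big\rangle .
\]
The left side has a nonnegative fourth derivative, by \eqref{decomp}, Lemma \ref{powers}(3) and Step 1. For $y\ge1$, the quotient $(y-y^a)/(1-a)$ lies in $[0,y\log y]$ and tends to $y\log y$ as $a\uparrow1$. By dominated convergence, the right side tends to the smooth function $\av{\psi\log\psi}-\av{c\log c}$ in $L^1_{\mathrm{loc}}(J)$. The sign of a derivative is preserved under convergence of distributions, so
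\begin{equation}\label{compare}
\av{\psi\log\psi}^{(4)}\ge\av{c\log c}^{(4)}\qquad\text{on }J.
\end{equation}

\smallskip
\emph{Step 3: the two sides of \eqref{compare}.} If $f>0$ and $Lf=0$, direct differentiation gives the classical identities for entropy along the heat flow (see, e.g., \cite{McKean}):
\[
L(f\log f)=\frac\kappa2\,\frac{(\partial_xf)^2}f,\qquad
L\,\frac{(\partial_xf)^2}f=\kappa f\,(\partial_x^2\log f)^2 .
\]
Thus $\av{f\log f}''=\frac{\kappa^2}2\av{f(\partial_x^2\log f)^2}$. Taking $f=\psi$ and $f=c$, and using Theorem \ref{known}(2), we get
\[
\av{\psi\log\psi}''=\frac{\kappa m^2}2\,\Gamma',\qquad
\av{c\log c}''=\frac{\kappa^2m^4}2\,S,\qquad\text{where }S:=\av{c\sech^4(mx)}>0 .
\]
In particular, $\Gamma$ is smooth on $J$. By Lemma \ref{powers}(1), the function $c\sech^4(mx)=Ae^{-\kappa m^2u/2}\sech^3(mx)$ has the form \eqref{cone} with $\lambda\equiv-\kappa m^2/2$. By \eqref{laplace}, $S$ is therefore a nonzero positive mixture of exponentials $e^{ru}$ with $r\le-\kappa m^2/2<0$. Hence $S''>0$ and $S'\le-\frac{\kappa m^2}2S$. Now \eqref{compare} reads
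\[
\Gamma'''\ge\kappa m^2S''>0 .
\]
Finally, if $m=1$, then $\psi=e^{\kappa(1-u)/2}\cosh x$ and we may take $c=\psi$. In this case $\Gamma'=\kappa S$, so $\Gamma''\le-\frac\kappa2\Gamma'$.
\end{proof}

\end{document}
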